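\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A de Bruijn - Erd\H{o}s theorem\\ on Riemannian manifolds and in nonbranching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Chv\'atal asked whether $n$ points of a metric space determine at
least $n$ lines unless one line contains them all. We prove that they do
whenever geodesics do not branch, and so on every complete Riemannian
manifold and in every Alexandrov space; the same holds in CAT(0) spaces. In
nonbranching spaces, there are even $\Omega(n^{6/5})$ lines unless one of them
contains a positive fraction of the points.
\end{abstract}

\begin{keyword}
combinatorial geometry \sep metric betweenness \sep Riemannian manifold \sep
Chen-Chv\'atal conjecture
\end{keyword}

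\end{frontmatter}

\section{Lines and curvature}

If $n$ points of the plane are not on one line, then their pairs span at least
$n$ lines \cite{DE48}. This statement makes sense in any metric space
$(X,\rho)$. Write $[x_0x_1\ldots x_k]$, and call the sequence a {\em
geodesic\/}, if its terms are distinct and
\[
\rho(x_0,x_k)=\rho(x_0,x_1)+\cdots+\rho(x_{k-1},x_k).
\]
When $[abc]$, we say that $b$ is {\em between\/} $a$ and $c$ and that the three
points are {\em collinear\/}. The {\em line\/} $\overline{uv}$ consists of $u$,
$v$, and all points collinear with them; it is {\em universal\/} if it equals
$X$. We often identify a geodesic with its set of terms, and we use two facts
without comment: subsequences of geodesics are geodesics, and a geodesic stays
one when the part between two of its terms is replaced by another geodesic with
the same ends.

Chen and Chv\'atal \cite{CC} asked whether every metric space on $n\ge 2$
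points has a universal line or at least $n$ lines. The general lower bound
$\Omega(n^{1/2})$ of \cite{ACH} was raised to $\Omega(n^{2/3})$ by Huang
\cite{Hua}. The bound $n$ is known, for instance, when all nonzero distances
are $1$ or $2$ \cite{Chv14}, for chordal graphs \cite{BBC}, and for points of
the $L_1$ plane with no common coordinate \cite{KP}; see the survey
\cite{Chv18}.

Our subject is the question in the classical curved geometries. The theorem of
\cite{DE48} needs two lines to share at most one point, and this fails already
on a circle: seven equally spaced points $0,1,\ldots,6$ have
\[
\overline{03}=\{0,1,2,3\},\quad \overline{02}=\{6,0,1,2,3\},\quad
\overline{01}=\{5,6,0,1,2,3\}.
\]
On a manifold, moreover, one line may be the union of many shortest paths
between the same two points.

\begin{thm}\label{main}
Let $X$ be a set of $n\ge 2$ points in a complete connected Riemannian
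manifold, in an Alexandrov space of curvature bounded below, or in a CAT(0)
space. Then $X$, with the induced metric, has a universal line or at least $n$
lines.
\end{thm}

The bound is attained by $n-1$ collinear points of the plane and one point off
their line. Section~2 disposes of the CAT(0) case, which is easy. Section~3
contains our principal result, Theorem~\ref{nb}, which covers the other two
cases. Section~4 gives the superlinear bound. We do not settle the question
for arbitrary metric spaces.

Throughout, two points are {\em neighbours\/} if no point of the space is
between them. We write $\one_T$ for the indicator vector of a set $T$,
$\one_x$ for $\one_{\{x\}}$, and $f(T)$ for $\sum_{x\in T}f(x)$.

\section{Lines in spaces of nonpositive curvature}

In a CAT(0) space, shortest paths are unique and every locally shortest path is
a shortest path \cite[Proposition II.1.4]{BH}. Hence its finite subsets have
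two properties:
\begin{eqnarray}
&&\mbox{any two points and all points between them form one geodesic;}\label{U}\\
&&\mbox{if $[abc]$ and $[bcd]$, then $[abcd]$.}\label{C}
\end{eqnarray}
The next theorem is of the same kind as \cite[Theorem 24]{Chv18}, which also
derives the bound $n$ from two axioms of Euclidean betweenness. We include it
for its geometric consequence and because it shows our method in the simplest
setting. The method descends from the rank proof of Fisher's inequality
\cite{Bos}.

\begin{thm}\label{cat}
If a finite metric space $X$ with at least two points has properties
{\rm(\ref{U})}, {\rm(\ref{C})} and no universal line, then the indicator
vectors of its lines span $\mathbb{R}^X$.
\end{thm}

\begin{pf}
Let $f(L)=0$ for all lines $L$ and suppose that $f(x)\ne 0$. For each neighbour
$p$ of $x$, put $D_p=\{p\}\cup\{u:[xpu]\}$. By (\ref{U}), these sets partition
$X-\{x\}$. Define a graph on the neighbours of $x$ by $p\sim q$ if $[pxq]$. By
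(\ref{U}) and (\ref{C}),
\[
\overline{xp}=\{x\}\cup D_p\cup\bigcup_{q\sim p}D_q,\qquad
\overline{pq}=\{x\}\cup D_p\cup D_q\;\mbox{ whenever $p\sim q$.}
\]
It follows that $(1-\deg p)(f(x)+f(D_p))=0$. If $\deg p\ne 1$, then
$f(D_p)=-f(x)$; every $q\sim p$ then has $f(D_q)=0$, and so $\deg q=1$.

Thus each component of the graph is a star, possibly with just one vertex. If
$p_1,\ldots,p_k$ are centres of these stars, then the sets
$\overline{xp_i}-\{x\}$ partition $X-\{x\}$. Hence $k\ge 2$ and
$f(X)=(1-k)f(x)$. So every nonzero value of $f$ has the sign opposite to that
of the sum of all the values, which is absurd. \hskip1em $\Box$
\end{pf}

\section{Lines in nonbranching spaces}

Call a metric space {\em nonbranching\/} if
\begin{equation}\label{N}
[abc],\ [abd],\ c\ne d \;\;\Rightarrow\;\; [abcd]\mbox{ or }[abdc].
\end{equation}
This property passes to subspaces. Complete connected Riemannian manifolds have
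it: a shortest path from $a$ to $b$, followed by one from $b$ to $c$ or to $d$,
is a shortest path, and a shortest path is determined by its length and initial
direction. Alexandrov spaces have it too, since their shortest paths do not
branch \cite{BGP}. Neither (\ref{U}) nor (\ref{C}) follows from (\ref{N}), as
the circle shows. What survives of (\ref{U}) is found by applying (\ref{N}) to
triples $[cbu]$ and $[cbv]$:
\begin{equation}\label{P}
\mbox{if $[abc]$, then $a$, $b$, and all points between them form one geodesic.}
\end{equation}

Consider a finite nonbranching space. A {\em segment\/} is a geodesic whose
consecutive terms are neighbours. A pair $\{a,b\}$ is {\em maximal\/} if no $c$
satisfies $[abc]$ or $[cab]$; a segment is {\em maximal\/} if the pair of its
ends is. No geodesic properly contains a maximal segment.

A {\em ray\/} at $x$ is a set $\{p\}\cup\{u:[xpu]\}$, where $p$ is a neighbour
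of $x$. By (\ref{N}), the point $x$ and the points of a ray, in order of
distance from $x$, form a segment. Every point other than $x$ is on a ray at
$x$. By (\ref{P}), if $b$ is on two of these rays, then $\{x,b\}$ is maximal and
$b$ is last on both.

Two rays at $x$ are {\em opposite\/} if their first points $p,p'$ satisfy
$[pxp']$. By (\ref{N}), each ray has at most one opposite; if $[uxv]$, then $u$
and $v$ are on opposite rays. A ray at $x$ with last point $b$ is {\em
closed\/} if $\{x,b\}$ is maximal, and {\em open\/} otherwise. An open ray $R$
has an opposite $R'$, whose first point $p'$ satisfies $[p'xb]$; therefore
\begin{equation}\label{open}
\overline{xp'}=R\cup\{x\}\cup R'.
\end{equation}

\begin{lem}\label{shift}
In a finite nonbranching space, let $G=(x_0,\ldots,x_k)$ be a maximal segment
with $k\ge 2$, and let $P=\{u:[ux_0x_{k-1}]\}$. Then
$\overline{x_0x_{k-1}}=P\cup G$. If $P\ne\emptyset$, then $(P\cup G)-\{x_k\}$
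is a maximal segment with $x_{k-1}$ as one of its ends.
\end{lem}

\begin{pf}
By (\ref{P}), all points between $x_0$ and $x_{k-1}$ are in $G$. As
$G-\{x_0\}$ is a ray at $x_0$, only $u=x_k$ satisfies $[x_0x_{k-1}u]$. This
gives the first assertion. The set $(P\cup G)-\{x_k\}$ consists of $x_{k-1}$
and a ray at $x_{k-1}$. If the last point $h$ of this ray is in $P$, then
$[hx_{k-1}u]$ would force $u=x_k$ and $[hx_0x_k]$, contrary to the maximality
of $G$. \hskip1em $\Box$
\end{pf}

The conclusion of Theorem~\ref{cat} fails in nonbranching spaces. Take a cycle
on six points whose edges have lengths $1,2,1,2,1,2$, and add a point at
distance $2$ from all six. No line is universal, yet the function that
alternates between $1$ and $-1$ on the cycle and vanishes at the seventh point
sums to zero on every line. So we shall have to exchange some of the equations
given by lines for other equations. It also helps to prove more than
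Theorem~\ref{main} requires.

\begin{thm}\label{nb}
Let $X$ be a finite nonbranching metric space with at least two points and no
universal line. For every $Y\subseteq X$, there are at least $|Y|$ distinct
nonempty sets $L\cap Y$ with $L$ a line of $X$. In particular, $X$ has at least
$|X|$ lines.
\end{thm}

\begin{pf}
Let $Y$ be a smallest set for which this fails; clearly $|Y|\ge 2$. Write
$\tr{uv}=\overline{uv}\cap Y$ for distinct $u,v\in X$, and call the nonempty
sets $\tr{uv}$ {\em traces\/}. Then
\begin{equation}\label{star}
\mbox{no trace is a singleton and no two traces differ in just one point,}
\end{equation}
since otherwise deleting that point would give a smaller counterexample. From
now on, neighbours, segments, rays, and maximal pairs are those of the
subspace $Y$.

Call a trace {\em special\/} if it consists of two points that are not
neighbours, and {\em plain\/} otherwise. Traces $\tr{uv}$ with $u,v\in Y$ are
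plain, and so are traces that are segments. We shall find a homogeneous linear
system in the unknowns $f(x)$, $x\in Y$, that has no more equations than there
are traces and only the zero solution. This will be a contradiction.

\smallskip\noindent
{\em Step 1. If a maximal segment $G=(x_0,\ldots,x_k)$ is not a trace, then
$k=2$ and there is a maximal segment $(x_{-1},x_0,x_1)$ that is not a trace.
Furthermore, $\tr{x_0x_1}=\{x_{-1},x_0,x_1,x_2\}$.}

A maximal segment with two points is a trace, and so $k\ge 2$. Apply
Lemma~\ref{shift} in $Y$. Its set $P$ is nonempty, and the maximal segment
$H=(P\cup G)-\{x_k\}$ is not a trace, by (\ref{star}). Let $h$ be the end of
$H$ in $P$ and let $h'$ be the next point of $H$. The lemma, applied to $H$
read from $x_{k-1}$ to $h$, yields a point $u$ with $[ux_{k-1}h']$. This point
must be $x_k$, and so $h'=x_0$ by the maximality of $G$. Thus $P$ is a single
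point $x_{-1}$.

By symmetry, precisely one point $x_{k+1}$ satisfies $[x_1x_kx_{k+1}]$. If
$k\ge 3$, then $[x_{-1}x_1x_{k-1}]$ and $[x_1x_{k-1}x_{k+1}]$ show that
$x_{-1}\ne x_{k+1}$, and the traces
\[
\tr{x_0x_{k-1}}=G\cup\{x_{-1}\},\qquad
\tr{x_1x_{k-1}}=G\cup\{x_{-1},x_{k+1}\}
\]
violate (\ref{star}). Hence $k=2$.

\smallskip\noindent
{\em Step 2. An identity at each point $x$ of $Y$.}

By the {\em pieces\/} at $x$, we mean the following traces:
\begin{itemize}
\item the sets $\tr{xb}$ with $\{x,b\}$ maximal, each of which consists of $x$
and the closed rays ending at $b$;
\item the sets $R\cup\{x\}\cup R'$ with $R,R'$ opposite open rays.
\end{itemize}
Let $k(x)$ be their number; $k(x)\ge 1$. A {\em spur\/} at $x$ is an open ray
$S$ whose opposite is closed. Let $G_S$ be the maximal segment formed by $x$
and this opposite. By (\ref{open}), $S\cup G_S$ is a trace. So is $G_S$:
otherwise two applications of Step~1 would give a maximal segment
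$(x_{-2},x_{-1},x)$ with $S=\{x_{-1},x_{-2}\}$, and $S$ would be closed. Each
point of $Y-\{x\}$ is in precisely one piece or spur, and so
\begin{equation}\label{id}
\one_Y+(k(x)-1)\one_x=\sum_{{\rm pieces}\ T}\one_T+
\sum_{{\rm spurs}\ S}(\one_{S\cup G_S}-\one_{G_S}).
\end{equation}
Call $x$ {\em good\/} if $\one_Y+c_x\one_x$ is a linear combination of
indicator vectors of plain traces for some $c_x>0$. By (\ref{id}), every $x$
with $k(x)\ge 2$ is good.

\smallskip\noindent
{\em Step 3. Let $x,y$ be neighbours with $\tr{xy}=Y$ and let
$z\in X-\overline{xy}$. Put $A=\{w\in Y:[wxy]\}$ and $B=\{w\in Y:[xyw]\}$; when
these sets are nonempty, let $a$ and $b$ be their points farthest from $x$.
Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $A\ne\emptyset$ and $\tr{xz}=A\cup\{x\}$;
\item[\rm(ii)] $B\ne\emptyset$, $[xzb]$, and $\tr{xz}=\{x,b\}$;
\item[\rm(iii)] $A\ne\emptyset$, $B\ne\emptyset$, and $[xazb]$.
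\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, the pair $\{x,b\}$ is maximal.}

By (\ref{star}), $\tr{xz}$ has a point other than $x$. Every such point $w$ is
in $A\cup B$. If $w\in A$, then each of $[zxw]$ and $[xzw]$ would put $z$ on
$\overline{xy}$, the former by (\ref{N}); hence $[xwz]$. By (\ref{N}), all of
$A$ is then in $\tr{xz}$, and so $[xaz]$. If $w\in B$, then each of $[zxw]$ and
$[xwz]$ would put $z$ on $\overline{xy}$; hence $[xzw]$. Since $y$ and $z$ are
not on one geodesic from $x$ to $w$, (\ref{P}) shows that $\{x,w\}$ is maximal,
and so $w=b$. The three cases arise as $\tr{xz}$ meets only $A$, only $B$, or
both.

\smallskip\noindent
{\em Step 4. The points that are not good.}

Let $x$ be such a point, so that $k(x)=1$. Suppose that its piece comes from
opposite open rays $R,R'$. Then there are no other rays at $x$. Step~3, with
$y$ the first point of $R'$, shows that $R\cup\{x\}$ is a trace. By symmetry so
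is $R'\cup\{x\}$, and $x$ is good after all. Hence the piece is $\tr{xb}$,
where $b$ is the only point forming a maximal pair with $x$. Call $b$ the {\em
partner\/} of $x$. There are three cases.

{\em Case 1: $x$ has just one closed ray.} Let $y$ be its first point. The only
other possible ray is a spur opposite to it, and so $\tr{xy}=Y$. In the
notation of Step~3, $G=\tr{xb}=B\cup\{x,y\}$ is a maximal segment. Outcome (i)
would make $x$ good, and (iii) is impossible since $a\notin G$. Hence
$B\neq\emptyset$ and $\{x,b\}$ is a special trace.

We claim that no point of $B$ is between $y$ and a point $u$ of $A$. Otherwise
$u$ is on the ray at $y$ that begins with $B$, and so $[ybu]$. Every $u\in Y$
with $[ybu]$ is in $A$; it is therefore on two rays at $y$, and so it equals
$a$. Since $G$ is maximal, only $w=x$ satisfies $[wyb]$ in $Y$. Thus
$\tr{yb}=G\cup\{a\}$, contrary to (\ref{star}).

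Now apply Step~3 with $x$ and $y$ interchanged. Outcome (i) is excluded by
(\ref{star}), as $B\cup\{y\}=G-\{x\}$, and (iii) is excluded by our claim. Hence
$\{y,a\}$ is a special trace and a maximal pair, and $H=\tr{ya}$ is the segment
$A\cup\{x,y\}$. Consequently,
\begin{equation}\label{link}
\one_x+\one_y=\one_G+\one_H-\one_Y.
\end{equation}
Call each pair $\{x,y\}$ that arises in this way a {\em link\/}. A link yields
two special traces, each with a distinguished point: $\{x,b\}$ with $x$, and
$\{y,a\}$ with $y$. Either of them determines the link, which is the first two
points of the segment $G$ or $H$. Therefore there are no more links than
special traces.

{\em Case 2: $x$ has two or more closed rays and no spur.} Then $Y=\tr{xb}$.
Call $x$ a {\em pole\/}.

{\em Case 3: $x$ has two or more closed rays and a spur.} Call $x$ {\em
twisted\/}. Consider the segments from $x$ to $b$. By Step~1, applied twice,
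those that are not traces come in pairs $(x,y,b)$, $(x,y',b)$ on opposite rays,
and the union of such a pair is the trace $\tr{xy}$. Hence $\tr{xb}$ is the
union of plain traces $T_1,\ldots,T_t$, every two of which meet in $\{x,b\}$.
One of them is a single segment $G_S$, and so $t\ge 2$. We have
\begin{equation}\label{twist}
(t-1)(\one_x+\one_b)=\one_{T_1}+\cdots+\one_{T_t}-\one_{\tr{xb}}.
\end{equation}

\smallskip\noindent
{\em Step 5. The system.}

If all points are good, take the equations $f(T)=0$ for all plain traces $T$.
They imply $f(x)=-f(Y)/c_x$ for all $x$. Summing gives $f(Y)=0$, and so $f=0$.

Otherwise, from each pair formed by a twisted point and its partner, select one
twisted member and one spur $S$ at this member, and declare $G_S$ {\em
discarded\/}. The discarded traces are maximal segments with distinct pairs of
ends. Take the equations
\begin{itemize}
\item[(a)] $f(T)=0$ for each plain trace $T$ that is not discarded,
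\item[(b)] $f(x)=0$ for one point $x$ of each link,
\item[(c)] $f(x)=0$ for each selected point $x$,
\end{itemize}
with one modification. If $Y$ is not a trace, then there are no links and no
poles, and so there is a selected point; in this case, replace one of the
equations (c) by $f(Y)=0$, and call its point {\em exceptional\/}. There are no
more equations than traces.

Let $f$ be a solution. Then $f(Y)=0$, since if $Y$ is a trace, it is plain and
not discarded. In identity (\ref{id}) at a selected point, precisely one
discarded trace occurs: the sets $\tr{xb}$ and $S\cup G_S$ are not segments,
and all the segments $G_S$ have the same ends. So $f$ sums to zero on this
trace as well. We conclude that $f(T)=0$ for all plain traces $T$.

It follows that $f$ vanishes at good points, and by (\ref{link}) it vanishes on
links. By (\ref{twist}), it vanishes at twisted points and their partners,
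except perhaps at the exceptional point and its partner, where it takes
opposite values. Thus, if $f\ne 0$, its support either is this exceptional pair
or consists of poles. Let $x$ be the exceptional point, or a pole, with
$f(x)\ne 0$. Let $b$ be its partner and take $z\in X-\overline{xb}$.

The trace $\tr{xz}$ is plain. Indeed, suppose that it is $\{x,w\}$ and that
$[xvw]$ for some $v\in Y$. As $v\notin\overline{xz}$, we must have $[xzw]$, and
(\ref{P}) shows that $\{x,w\}$ is maximal. Then $w=b$, contrary to the choice
of $z$.

Hence $f(\tr{xz})=0$, and $\tr{xz}$ contains a point $x'$ of the support other
than $x$ and $b$. So $x$ and $x'$ are both poles. The partner $b'$ of $x'$ is
not $x$, and $Y=\tr{xb}=\tr{x'b'}$ gives in turn
\[
[xx'b],\qquad [x'xb'],\qquad [xb'b].
\]
Since $z$ is collinear with $x$ and $x'$, we have $[xzv]$ or $[xvz]$ for some
$v\in\{x',b'\}$: in case $[x'xz]$, this follows from (\ref{N}). Together with
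$[xvb]$ and (\ref{N}), either relation puts $z$ on $\overline{xb}$. This
contradiction shows that $f=0$. \hskip1em $\Box$
\end{pf}

Theorems \ref{cat} and \ref{nb} together prove Theorem~\ref{main}. By Hall's
marriage theorem, Theorem~\ref{nb} also lets us choose a line through each
point so that no line is chosen twice.

\section{Lines in nonbranching spaces with no long line}

Beck \cite{Bec} proved that $n$ points of the plane determine $\Omega(n^2)$
lines unless $\Omega(n)$ of them are collinear. Arguments that use only the
order of points along geodesics, like those of Section~3, cannot give anything
superlinear: a finite projective plane with an arbitrary order on each line
satisfies (\ref{N}) and has just $n$ lines. The distances themselves do give
more.

\begin{thm}\label{beck}
There is a positive constant $\varepsilon$ such that every nonbranching metric
space on $n\ge 2$ points has a line with at least $\varepsilon n$ points or at
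least $\varepsilon n^{6/5}$ lines.
\end{thm}

All constants implicit in this section are absolute. Say that a ray $R$ at $y$
is {\em aimed\/} at $x$ if $x\in R$ or if there are $q,q'\in R$ with $[yqq']$
and $[qq'x]$.

\begin{lem}\label{count}
A nonbranching metric space with $n$ points and $m$ lines has $O(m)$ maximal
segments, $O(n\sqrt m)$ pairs $(y,R)$ with $R$ a ray at $y$, and $O(n^2)$
triples $(y,R,x)$ with $R$ a ray at $y$ aimed at $x$.
\end{lem}

\begin{pf}
If a maximal segment $G=(x_0,\ldots,x_k)$ is not a line, then by
Lemma~\ref{shift} the line $L=\overline{x_0x_{k-1}}$ is not a geodesic, while
$L-\{x_k\}$ is a segment ending at $x_{k-1}$. Menger \cite{Men} proved that a
metric space embeds in the real line if all its subsets of at most four points
do. So $L$ has a subset of at most four points that is not a geodesic, and this
subset contains $x_k$. Given $L$, there are thus at most four choices of $x_k$
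and then two of $x_{k-1}$, and these two points determine $G$. Hence there are
at most $8m$ maximal segments.

Call a pair of neighbours an {\em edge\/}, and let edges $\{p,x\}$ and
$\{x,p'\}$ continue each other if $[pxp']$. An edge has at most one
continuation at each end, and so the edges fall into linear or cyclic
sequences, which we call {\em tracks\/}. Every segment runs along one track.
Traverse each track, from an end if it has one, and cut it into {\em blocks\/}:
each block is the longest segment of unused edges that starts where the
previous block stopped.

A block that is not last on its track extends backwards to a maximal segment
with the same final edge, and each track carries a maximal segment. So there
are $O(m)$ blocks. No segment contains a block that is not last together with
the edge that follows it. So the edges of a segment lie in at most three
consecutive blocks.

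Let the blocks have $\ell_1,\ell_2,\ldots$ edges. By (\ref{P}), two points of a
block, neither of which is its final point, are joined by only one segment.
Since blocks share no edges, $\sum\binom{\ell_i}{2}\le\binom n2$; also
$\sum\ell_i\le\binom n2$. Hence $\sum\ell_i^2=O(n^2)$, and the Cauchy-Schwarz
inequality gives $\sum\ell_i=O(n\sqrt m)$. The number of pairs $(y,R)$ is
$2\sum\ell_i$.

Finally, if $R$ is aimed at $x$, then the edge leading from $y$ into $R$ and
some edge at $x$ lie on one segment, or on two segments with a common edge. So
they lie on one track, at most six blocks apart. There are $O(\sum\ell_i^2)$
such pairs of edges. \hskip1em $\Box$
\end{pf}

The quantity minimized below is the one that Chen \cite{Che} used for the
Sylvester-Gallai theorem in metric spaces. We minimize it separately for each
pair of points, and then count the minimizers.

\begin{pf*}{Proof of Theorem \ref{beck}.}
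Let $\varepsilon$ be small, and suppose that there are $m<\varepsilon n^{6/5}$
lines, each with fewer than $\varepsilon n$ points; in particular,
$n>2/\varepsilon$. By Lemma~\ref{count}, at least $n/2$ points have
$O(\sqrt m)$ rays each. We work in the subspace formed by these points. Passing
to it increases neither the number of lines nor the number of rays at any
point.

By Lemma~\ref{count}, there is an absolute integer $C$ such that, for at least
three quarters of the pairs $\{x,y\}$,
\begin{equation}\label{typ1}
\mbox{at most $C$ rays at either point are aimed at the other.}
\end{equation}
Say that $y$ is {\em late\/} for $w$ if $y\ne w$ and at most $C+1$ points $q$
satisfy $[wyq]$. For each $w$, only $O(\sqrt m)$ points are late. Let $e(x)$ be
the number of rays at $x$ containing a point for which $x$ is late. Each such
ray begins along a maximal segment that has $x$ among its last $C+2$ points,
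and so $\sum_x e(x)=O(m)$. By averaging, there are $\Omega(n^2)$ pairs that
satisfy (\ref{typ1}) and in which each of the two points $v$ satisfies
\begin{equation}\label{typ2}
\mbox{$e(v)=O(m/n)$ and $v$ is late for $O(\sqrt m)$ points.}
\end{equation}

Fix such a pair $\{x,y\}$. Call $(w,x,y)$ {\em admissible\/} if
$w\notin\overline{xy}$, the point $y$ is not late for $w$, and the ray at $y$
containing the points $q$ with $[wyq]$ is not aimed at $x$. Define admissible
triples $(w,y,x)$ symmetrically. The last condition excludes only points $w$ on
at most $C$ rays, and each ray lies in a line. Altogether at most
$(C+1)\varepsilon n+O(\sqrt m)<n/2$ points $w$ are excluded, and so admissible
triples exist. Choose one that minimizes
\[
\Delta(a,b,c)=\rho(a,b)+\rho(b,c)-\rho(a,c).
\]
We may assume that it is $(w,x,y)$. Let $q_1,\ldots,q_i$ be the points $q$ with
$[wyq]$, in order, and let $R$ be their ray at $y$. Note that $i\ge C+2$.

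No $q_j$ is on $\overline{xy}$: each of $q_j=x$, $[yxq_j]$, and (by (\ref{N}))
$[xyq_j]$ would put $w$ on $\overline{xy}$, while $[yq_jx]$ would put $x$ on
$R$. No two points $q_j,q_l$ with $j<l$ are on one ray at $x$: by (\ref{N}),
$[xq_jq_l]$ would put $q_j$ on $\overline{xy}$, while $[xq_lq_j]$ would aim $R$
at $x$.

Let $j<i$. Since $[wq_jq_i]$ and $w\notin\overline{xy}$, (\ref{P}) shows that
$x$ is not between $w$ and $q_j$. Hence
\[
\Delta(q_j,y,x)=\Delta(w,x,y)-\Delta(w,x,q_j)<\Delta(w,x,y),
\]
and $(q_j,y,x)$ is not admissible. The points $q_j$ are on distinct rays at
$x$, and distinct rays have distinct opposites. By (\ref{typ1}), it follows
that $x$ is late for all but at most $C$ of $q_1,\ldots,q_{i-1}$. Therefore
$i\le e(x)+C+1$, and $x$ is late for some $q$ among
$q_{i-C-1},\ldots,q_{i-1}$.

The geodesic $(w,y,q_1,\ldots,q_i)$ lies in a maximal segment whose last terms
are $y,q_1,\ldots,q_i$. So we can recover $\{x,y\}$ by choosing this segment
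and its end in $O(m)$ ways, then $y$ in $O(1+m/n)$ ways by (\ref{typ2}), then
$q$ in $O(1)$ ways, and finally $x$ in $O(\sqrt m)$ ways. We conclude that
\[
n^2=O\!\left(m^{3/2}+m^{5/2}/n\right)=O(\varepsilon^{3/2}n^2),
\]
which is false when $\varepsilon$ is small enough. \hskip1em $\Box$
\end{pf*}

The constant in Theorem~\ref{beck} is the same for all manifolds, whatever
their dimension or curvature. We do not know whether the exponent $6/5$ can be
raised to Beck's exponent $2$.

\end{document}
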